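# Degenerate $U$- and $V$-statistics under summable $\tau$-dependence: Sharp asymptotic theory and bootstrap consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that degenerate $U$- and $V$-statistics of degree two with a Lipschitz kernel converge to a Gaussian quadratic form whenever the $\mathbb R^d$-valued observations are integrable and have summable $\tau$-dependence coefficients. No definiteness, spectral or moment condition is imposed on the kernel. The dependence condition is optimal: for every nonincreasing, nonsummable rate, the conclusion fails for some two-valued process. We also obtain a first-moment inequality, consistency of model-based bootstrap methods under the same rate, and an extension to kernels of polynomial growth.

## 1. Introduction

Test statistics that are quadratic in the empirical measure, such as those of Cramér–von Mises type, are typically degenerate $V$-statistics under the null hypothesis. Leucht [13] derived their limit distribution for Lipschitz kernels and $\tau$-dependent data. Her theorem requires $\sum_r r\tau_r^\delta<\infty$ for some $\delta\in(0,1)$, together with moments of the kernel of order larger than $(2-\delta)/(1-\delta)$. For rates $\tau_r\asymp r^{-a}$ this means $a>2$, even for bounded kernels. The central limit theorem for bounded Lipschitz functions of the data needs only $\sum_r\tau_r<\infty$.

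We close this gap. Summability of $(\tau_r)$ suffices for every degenerate Lipschitz kernel, and no weaker rate does. The same condition gives consistency of model-based bootstrap methods, whose samples need not be mixing.

There are two obstacles. First, computing the second moment of the statistic involves quadruples of observations, which produces the weight $r$. We therefore work in $L_1$ and split each off-diagonal block of the double sum into a martingale part and a small remainder.

Second, we follow [13] in decomposing the kernel into scales. At scale $\epsilon$, the usual covariance bound gives $\sum_r\min\{\epsilon,\tau_r\}$, and summation over dyadic $\epsilon$ costs a logarithm. We remove this loss with a variance inequality in which conditional expectations enter with an exponent $p>1$.

Section 2 reviews earlier work and states the limit theorems. Section 3 treats the bootstrap and Section 4 gives applications. The proofs are collected in Section 5.

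## 2. Asymptotic distributions of $U$- and $V$-statistics

### 2.1. Survey of literature

For a symmetric kernel $h$ we consider
$$
nU_n=\frac1n\sum_{j=1}^n\sum_{k\ne j}h(X_j,X_k),\qquad nV_n=\frac1n\sum_{j,k=1}^nh(X_j,X_k).
$$
For independent data and a square integrable degenerate kernel, the limit of $nU_n$ is a weighted sum of centered $\chi^2_1$ variables [17]. The proof uses the spectral decomposition of $h$. Extensions of this method to mixing sequences, such as Borisov and Volodko [2], place conditions on eigenvalues and eigenfunctions. Denker and Gordin [9] use martingale approximation for kernels in a projective tensor product. Leucht and Neumann [14] treat positive semidefinite kernels with a martingale difference property.

Theorem 2.1 of Leucht [13] avoids such structural assumptions, at the price of the conditions quoted above. The closest later result that we know is due to Leucht and Neumann [15]. It assumes that $h$ is Lipschitz and positive semidefinite and that $\sum_r\sqrt{\tau(r)}<\infty$, where $\tau(r)$ involves arbitrarily many future observations. For polynomial rates this again means $a>2$.

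Chwialkowski, Sejdinovic and Gretton [5] treat higher degrees and the wild bootstrap under $\sum_r r^2\sqrt{\tau(r)}<\infty$. Dehling, Sharipov and Wendler [8] consider positive semidefinite kernels and functionals of absolutely regular processes. For absolutely regular sequences, the recent second-moment bound of Giraudo [10] for degenerate kernels of degree two involves $\sum_r r\beta(r)$.

### 2.2. Main results

Let $(X_t)_{t\in\mathbb Z}$ be a strictly stationary $\mathbb R^d$-valued sequence with marginal law $P_X$, and let $\mathcal F_s=\sigma(X_t:t\le s)$. We write $|\cdot|$ for the $l_1$-norm, and Lipschitz constants refer to this norm. Throughout, $\mathbb E|X_0|<\infty$.

**Definition 2.1** (Dedecker and Prieur [7]). For an integrable random vector $X$ and a $\sigma$-algebra $\mathcal M$, let
$$
\tau(\mathcal M,X)=\mathbb E\sup_{\operatorname{Lip}(f)\le1}\Big|\int f\,dP_{X|\mathcal M}-\mathbb Ef(X)\Big|.
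$$

We put
$$
\tau_r=\sup_{r\le s\le t}\tau\big(\mathcal F_0,(X_s,X_t)\big),\qquad r\ge0 .
$$
This sequence is nonincreasing, and $\tau_0\le4\mathbb E|X_0|$. The coefficient in [13] uses three future observations and finitely many past ones. By martingale convergence, it is at least as large as ours for $r\ge1$.

We use the coupling property of $\tau$ [6, 7]. On an enlarged probability space, for $0\le s\le t$, there is a copy $(\widetilde X_s,\widetilde X_t)$ of $(X_s,X_t)$ that is independent of $\mathcal F_0$ and satisfies
$$
\mathbb ED_{s,t}\le\tau_s,\qquad D_{s,t}:=|X_s-\widetilde X_s|+|X_t-\widetilde X_t|. \tag{2.1}
$$

Our assumptions are the following.

**(A1)** $\sum_{r}\tau_r<\infty$.

**(A2)** The kernel $h$ is symmetric and Lipschitz continuous, and $\int h(x,y)P_X(dx)=0$ for all $y$.

We start with the variance inequality. It is elementary for $p=1$, and we need it for some $p>1$.

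**Lemma 2.1.** *Let $1\le p<2$. Let $\xi_1,\dots,\xi_n$ take values in the unit ball of a separable Hilbert space and be adapted to a filtration $(\mathcal G_t)$. Then, with $C_p$ depending only on $p$,*
$$
\mathbb E\Big\|\sum_{t=1}^n\xi_t\Big\|^2\le C_p\sum_{1\le s\le t\le n}\mathbb E\big\|\mathbb E(\xi_t\mid\mathcal G_s)\big\|^p .
$$

For a kernel $g$, let $X,X'$ be independent with law $P_X$ and define
$$
\bar g(x,y)=\mathbb E[g(x,y)-g(X,y)-g(x,X')+g(X,X')],\qquad T_n(g)=\frac1n\sum_{j,k=1}^n\bar g(X_j,X_k).
$$
Under (A2) we have $T_n(h)=nV_n$.

**Theorem 2.1.** *For every Lipschitz function $g:\mathbb R^{2d}\to\mathbb R$ and every $n$,*
$$
\mathbb E|T_n(g)|\le C_d\operatorname{Lip}(g)\sum_{r=0}^n\tau_r ,
$$
*where $C_d$ depends only on $d$.*

The next lemma allows us to approximate the kernel, uniformly over a class of processes.

**Lemma 2.2.** *Let $\mathcal C$ be a class of stationary processes with $\tau_r\le\bar\tau_r$ for all $r\ge0$, where $\sum_r\bar\tau_r<\infty$ and $\sup_{\mathcal C}\mathbb E|X_0|<\infty$. Let $g_i\to0$ pointwise, with $\sup_i\operatorname{Lip}(g_i)<\infty$. Suppose that $|X_0|$ is uniformly integrable over $\mathcal C$, or that $\sup_i\|g_i\|_\infty<\infty$. Then*
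$$
\lim_{i\to\infty}\ \sup_{\mathcal C}\ \sup_n\ \mathbb E|T_n(g_i)|=0 .
$$

To describe the limit, let $G$ be a centered Gaussian process, indexed by the bounded Lipschitz functions on $\mathbb R^d$, with covariance
$$
\Gamma(f,f')=\sum_{r\in\mathbb Z}\operatorname{cov}(f(X_0),f'(X_r)).
$$
The series converges absolutely by (2.1) and (A1). Call a kernel *elementary* if it is a finite sum $g(x,y)=\sum c_{ij}f_i(x)f_j(y)$ with bounded Lipschitz $f_i$. For such a kernel put $g(G,G)=\sum c_{ij}G(f_i)G(f_j)$.

**Theorem 2.2.** *Suppose that* (A1) *and* (A2) *hold. Then*
$$
nU_n\xrightarrow{d}Z,\qquad nV_n\xrightarrow{d}Z+\mathbb Eh(X_0,X_0),
$$
*and both sequences are uniformly integrable. Here*
$$
Z\overset{d}{=}2\sum_{r=1}^\infty\mathbb Eh(X_0,X_r)+\sum_{k=1}^\infty\lambda_k(Z_k^2-1), \tag{2.2}
$$
*with independent standard normal $Z_k$ and $\sum_k\lambda_k^2<\infty$. More precisely, $Z+\mathbb Eh(X_0,X_0)$ is the $L_2$-limit of $h_k(G,G)$ for any elementary kernels $h_k$ such that $h_k\to h$ pointwise and $\sup_k\operatorname{Lip}(h_k)<\infty$.*

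Condition (A1) cannot be weakened, even if we allow arbitrary centering.

**Theorem 2.3.** *Let $(t_r)_{r\ge1}$ be positive and nonincreasing with $\sum_rt_r=\infty$. There are a two-valued stationary sequence with $\tau_r\le t_r$ for all $r\ge1$ and a bounded, positive semidefinite kernel satisfying* (A2) *such that*
$$
\sup_{c\in\mathbb R}P(|nV_n-c|\le R)\longrightarrow0\qquad\text{for every }R>0 .
$$
*The same holds for $nU_n$. The bound $\tau_r\le t_r$ also holds for the coefficient of* [13].

Thus the limit theorem holds for all processes with a given nonincreasing rate if and only if that rate is summable.

**Remark.** The definition of $\tau_r$ cannot be reduced to one future observation. With probability $1/2$, let the process consist of i.i.d. random signs. Otherwise, let it consist of i.i.d. signs that are each repeated twice, with a uniform random phase. Then $X_r$ is independent of $\mathcal F_0$ for $r\ge2$. For $h(x,y)=xy$ on $[-1,1]^2$, the limit of $nV_n$ is the equal mixture of the laws of $Z_1^2$ and $2Z_1^2$, whereas $h(G,G)\overset d=\frac32Z_1^2$.

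The critical exponent $a=1$ persists for kernels of polynomial growth.

**Theorem 2.4.** *Suppose that $\tau_r=O(r^{-a})$ for some $a>1$ and that $X_0$ has moments of all orders. Let $h$ be symmetric and degenerate, and suppose that for some $C,\kappa\ge0$,*
$$
|h(z)-h(z')|\le C(1+|z|+|z'|)^\kappa|z-z'|,\qquad z,z'\in\mathbb R^{2d}.
$$
*Then $nU_n\xrightarrow{d}Z$ and $nV_n\xrightarrow{d}Z+\mathbb Eh(X_0,X_0)$, with $Z$ of the form* (2.2).

We do not claim that the moment assumption in Theorem 2.4 is sharp. It makes this result complementary to Theorem 2.2 of [13], which needs fewer moments but faster decay.

## 3. Consistency of general bootstrap methods

The weights in (2.2) depend on the whole process, so critical values are usually obtained by resampling. Given $X_1,\dots,X_n$, let $(X_t^*)_{t\in\mathbb Z}$ be a stationary bootstrap process with coefficients $\tau_r^*$. Let $\widehat h_n$ be a symmetric kernel that may depend on the data, for instance through an estimated parameter. We write $P^*$ and $\mathbb E^*$ for conditional probability and expectation, and $C_1$ is a finite constant.

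**(A1\*)** There is a summable sequence $(\bar\tau_r)$ with $P(\tau_r^*\le\bar\tau_r\text{ for all }r\ge1)\to1$. For every $r\ge0$, the conditional law of $(X_0^*,X_r^*)$ converges weakly to the law of $(X_0,X_r)$, in probability.

**(A2\*)** $\widehat h_n(x,y)\to h(x,y)$ in probability for all $x,y$, and $P(\operatorname{Lip}(\widehat h_n)\le C_1)\to1$.

**(A3\*)** Either $\mathbb E^*|X_0^*|\to\mathbb E|X_0|$ in probability, or $P(\|\widehat h_n\|_\infty+\mathbb E^*|X_0^*|\le C_1)\to1$.

Let $U_n^*$ and $V_n^*$ be computed from $X_1^*,\dots,X_n^*$, using the degenerate version of $\widehat h_n$ under the bootstrap marginal law.

**Theorem 3.1.** *Under* (A1), (A2) *and* (A1\*)–(A3\*), *the conditional laws of $nU_n^*$ and $nV_n^*$ converge weakly, in probability, to the limits in Theorem 2.2. If $\operatorname{var}(Z)>0$, then*
$$
\sup_x|P^*(nU_n^*\le x)-P(nU_n\le x)|\xrightarrow{P}0,
$$
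*and the same holds for $nV_n^*$ and $nV_n$.*

This contains Lemma 3.1 of [13], with $\sum_r r\bar\tau_r^{\,\delta}<\infty$ replaced by $\sum_r\bar\tau_r<\infty$.

## 4. $L_2$-tests for weakly dependent observations

The test for symmetry about zero in [13, Section 4.1] has the kernel
$$
h(x,y)=\int\sin(ux)\sin(uy)w(u)\,du,\qquad w>0,\quad\int(1+|u|)w(u)\,du<\infty .
$$
This kernel is bounded and Lipschitz, and it is degenerate under the null hypothesis. Hence Theorem 2.2 gives its null distribution under (A1) alone. By Theorem 3.1, bootstrap critical values are asymptotically correct for every scheme satisfying (A1\*) with bounded first moments, provided that $\operatorname{var}(Z)>0$.

Theorem 2.2 also covers the unbounded kernel $\|x+y\|-\|x-y\|$ for symmetric $P_X$ and any norm on $\mathbb R^d$. Only a first moment of the observations is needed.

For example, let $X_t=\sum_{j\ge0}a_j\xi_{t-j}$ with i.i.d. integrable innovations. Resampling $(\xi_i)_{i\le0}$ gives $\tau_r\le4\mathbb E|\xi_0|\sum_{j\ge r}|a_j|$. So (A1) holds whenever $\sum_jj|a_j|<\infty$.

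## 5. Proofs

### 5.1. Proofs of the main theorems

We write $\mathbb E_s=\mathbb E(\cdot\mid\mathcal F_s)$ and denote finite constants by $C$. In Theorem 2.1 and Lemmas 5.1–5.3 they depend only on $d$. Scales $\epsilon$ range over $\{2^j:j\in\mathbb Z\}$, and $m,m_0$ range over $\{1,2,4,\dots\}$. We fix
$$
p=11/10,\qquad\beta=1/80,\qquad q=2+2\beta=81/40 .
$$

For a scale $\epsilon$, usually suppressed in the notation, define the hat functions
$$
\phi_k(x)=\prod_{i=1}^d(1-|x_i/\epsilon-k_i|)_+,\qquad k\in\mathbb Z^d .
$$
Then $\Phi(x)=(\phi_k(x))_k$ is a probability vector. With $\|\cdot\|$ denoting the norm of $\ell^1$,
$$
\|\Phi(x)-\Phi(x')\|\le2\min\{1,|x-x'|/\epsilon\}. \tag{5.1}
$$
Put $Y_t=\frac12(\Phi(X_t)-\mathbb E\Phi(X_0))$, so that $\|Y_t\|\le1$, and let $S_n=Y_1+\dots+Y_n$. For $\mathcal A\subset\mathbb Z^d$ let
$$
\delta_{s,t}=\mathbb E\min\{1,D_{s,t}/\epsilon\}^p,\qquad\theta_r^{\mathcal A}=\mathbb E\|1_{\mathcal A}\mathbb E_0Y_r\|^p,\qquad N^{\mathcal A}=\sum_{r=0}^n\theta_r^{\mathcal A}.
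$$
We omit the superscript when $\mathcal A=\mathbb Z^d$. By stationarity and Jensen's inequality, $\theta_r$ is nonincreasing. Moreover, (2.1), (5.1) and Jensen's inequality give
$$
\theta_r^{\mathcal A}\le\theta_r\le\delta_{r,r}\le\tau_r/\epsilon,\qquad\theta_r^{\mathcal A}\le\sum_{k\in\mathcal A}\mathbb E\phi_k(X_0). \tag{5.2}
$$

For $a\in\{1,\frac12,\frac14,\dots\}$ put $L_a=\lfloor m\sqrt a\rfloor$, and define
$$
\pi_m(k)=1_{\{k=0\}}+\sum_{a:\,L_a>k}\frac{a^{1/20}}{L_a},\qquad
e_m=\sum_{s=0}^{3m}\Big(\frac{s+1}m\Big)^\beta\sum_{k\ge0}\pi_m(k)\,\delta_{s,s+k}.
$$
Note that $\sum_k\pi_m(k)\le C$. The following estimate for a single scale is proved in Section 5.2.

**Lemma 5.1.** *Let $H(u,v)=\sum_{k,l}H_{kl}u(k)v(l)$, where $|H_{kl}|\le1$ and $H_{kl}=0$ outside $\mathcal A\times\mathcal B$. For all $n$ and $m_0$,*
$$
\frac1n\mathbb E|H(S_n,S_n)|\le Cm_0\big(N^{\mathcal A}N^{\mathcal B}\big)^{1/2}+C\sum_{m_0\le m\le n}e_m .
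$$

To sum over scales, take weights $\omega(\epsilon)\ge0$ and put $\Delta_s(\omega)=\sup_{t\ge s}\sum_\epsilon\omega(\epsilon)\delta_{s,t}$. Using (5.2) and summing a geometric series in $m$, we get
$$
\sum_\epsilon\omega(\epsilon)N\le\sum_{s=0}^n\Delta_s(\omega),\qquad
\sum_\epsilon\omega(\epsilon)\sum_{m_0\le m\le n}e_m\le C\sum_{s=0}^{3n}\min\Big\{1,\frac{s+1}{m_0}\Big\}^\beta\Delta_s(\omega). \tag{5.3}
$$
Since $p>1$,
$$
\sum_\epsilon\epsilon\min\{1,D/\epsilon\}^p\le CD\qquad(D\ge0). \tag{5.4}
$$
Hence $\Delta_s(\omega)\le C\tau_s$ whenever $\omega(\epsilon)\le\epsilon$ for all $\epsilon$.

**Proof of Theorem 2.1.** Consider the interpolation
$$
\Pi_\epsilon g(x,y)=\sum_{k,l}g(\epsilon k,\epsilon l)\phi_k(x)\phi_l(y).
$$
Its first partial derivatives are averages of difference quotients of $g$. It follows that $\operatorname{Lip}(\Pi_\epsilon g)\le\operatorname{Lip}(g)$ and that the mixed derivatives $\partial_{x_i}\partial_{y_j}\Pi_\epsilon g$ are bounded by $2\operatorname{Lip}(g)/\epsilon$. Therefore
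$$
|\overline{\Pi_\epsilon g}(x,y)|\le2\epsilon^{-1}\operatorname{Lip}(g)\,\mathbb E|x-X_0|\,\mathbb E|y-X_0|\longrightarrow0\qquad(\epsilon\to\infty).
$$
Also $\|\Pi_\epsilon g-g\|_\infty\le2d\epsilon\operatorname{Lip}(g)$. With $g_\epsilon=\Pi_\epsilon g-\Pi_{2\epsilon}g$, we thus have $\bar g=\sum_\epsilon\overline{g_\epsilon}$ pointwise.

The function $\Pi_{2\epsilon}g$ is affine in each variable on every cell of the $\epsilon$-grid, so $\Pi_\epsilon\Pi_{2\epsilon}=\Pi_{2\epsilon}$. Consequently
$$
T_n(g)=\sum_\epsilon T_n(g_\epsilon),\qquad T_n(g_\epsilon)=\frac4n\,c^\epsilon(S_n,S_n),\qquad c^\epsilon_{kl}=(g-\Pi_{2\epsilon}g)(\epsilon k,\epsilon l), \tag{5.5}
$$
where
$$
|c^\epsilon_{kl}|\le\min\{4d\epsilon\operatorname{Lip}(g),\,2\|g\|_\infty\}. \tag{5.6}
$$
Apply Lemma 5.1 with $m_0=1$ at each scale, and then (5.3) and (5.4). This yields
$$
\mathbb E|T_n(g)|\le C\operatorname{Lip}(g)\sum_{s=0}^{3n}\tau_s\le3C\operatorname{Lip}(g)\sum_{s=0}^n\tau_s.\qquad\square
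$$

**Proof of Theorem 2.2.** We use the following special case of Neumann [16, Theorem 2.1].

> Let $(Q_{n,t})_{t\le n}$ be centered and uniformly bounded, with $n^{-1}\operatorname{var}(\sum_tQ_{n,t})\to v$. Suppose that there is a summable sequence $(\vartheta_r)$ with
> $$|\operatorname{cov}(W,Q_{n,s})|+|\operatorname{cov}(W,Q_{n,s}Q_{n,t})|\le\vartheta_r$$
> whenever $u+r\le s\le t$ and $W$ is a measurable function of $Q_{n,1},\dots,Q_{n,u}$ with $|W|\le1$. Then $n^{-1/2}\sum_tQ_{n,t}\xrightarrow{d}N(0,v)$.

For $Q_{n,t}=f(X_t)-\mathbb Ef(X_0)$ with $f$ bounded and Lipschitz, (2.1) gives the covariance condition with $\vartheta_r=C\tau_r$. Put $G_n(f)=n^{-1/2}\sum_tQ_{n,t}$. By the Cramér–Wold device, the finite-dimensional distributions of $G_n$ converge to those of $G$. Since also $\mathbb EG_n(f)^2\to\Gamma(f,f)$, the sequence $G_n(f)^2$ is uniformly integrable. Hence, for elementary $g$,
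$$
T_n(g)=\sum c_{ij}G_n(f_i)G_n(f_j)\xrightarrow{d}g(G,G), \tag{5.7}
$$
and $(T_n(g))_n$ is uniformly integrable.

Kernels $h_k$ as in the theorem exist. For example, compose $\Pi_{2^{-k}}h$ with the coordinatewise projection onto $[-k,k]^{2d}$. For any such sequence, Lemma 2.2 gives
$$
\sup_n\mathbb E|T_n(h)-T_n(h_k)|\longrightarrow0 . \tag{5.8}
$$
By (5.7), applied to $h_k-h_l$, the sequence $h_k(G,G)$ is Cauchy in $L_1$. Call its limit $W$. Interlacing two approximating sequences shows that $W$ does not depend on their choice. Theorem 4.2 of [1] now gives $T_n(h)\xrightarrow{d}W$, and (5.8) gives uniform integrability.

The $L_1$- and $L_2$-norms are equivalent on Gaussian polynomials of degree at most two [12, Theorem 5.10]. So $h_k(G,G)\to W$ in $L_2$, and $W-\mathbb EW$ lies in the second Wiener chaos. Every element of this chaos has the law of $\sum_k\lambda_k(Z_k^2-1)$ for some square summable $(\lambda_k)$ [12, Theorem 6.1]. Degeneracy and (2.1) give $|\mathbb Eh(X_0,X_r)|\le\operatorname{Lip}(h)\tau_r$. Therefore
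$$
\mathbb EW=\lim_n\mathbb ET_n(h)=\sum_{r\in\mathbb Z}\mathbb Eh(X_0,X_r).
$$

Finally, $nV_n-nU_n=n^{-1}\sum_th(X_t,X_t)$ converges in $L_1$ to $\mathbb Eh(X_0,X_0)$. To see this, approximate $x\mapsto h(x,x)$ in $L_1(P_X)$ by bounded Lipschitz functions, whose sample means have variance $O(1/n)$. The theorem follows with $Z=W-\mathbb Eh(X_0,X_0)$. $\square$

**Proof of Theorem 2.3.** The construction is in the spirit of known counterexamples to the central limit theorem under mixing; see Bradley [3].

Replacing $t_r$ by $\min\{t_r,1/r\}$ preserves divergence, by Cauchy condensation. So assume $t_r\le1/r$. Let $L$ satisfy
$$
P(L=2^k)=2^{-k}(t_{2^k}-t_{2^{k+1}}),\qquad k\ge1,
$$
with the remaining mass at $1$. Then $\mathbb E(L-r)_+\le t_r$ for $r\ge1$, and $\mathbb EL^2\ge\frac12\sum_{k\ge1}2^kt_{2^k}=\infty$.

Take independent copies $(L_i)_{i\in\mathbb Z}$ of $L$ and, independently, i.i.d. symmetric signs $(\xi_i)$. Put
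$$
i(t)=\min\{i\le t:i+L_i>t\},\qquad X_t=\xi_{i(t)}/12 .
$$
The minimum exists almost surely because $\mathbb EL<\infty$.

Replace $(L_i,\xi_i)_{i\le0}$ by an independent copy. The resulting process is independent of $\mathcal F_0$. It agrees with $(X_t)$ at all times $t\ge r$, except on an event of probability at most $2\mathbb E(L-r)_+\le2t_r$. So the coefficient with three future observations is at most $3\cdot\frac16\cdot2t_r=t_r$.

Let $h(x,y)=\psi(x)\psi(y)$ with $\psi(x)=\max\{-1,\min\{1,12x\}\}$. Then $nV_n=\Sigma_n^2/n$ and $nU_n=nV_n-1$, where $\Sigma_n=\sum_{t=1}^n\xi_{i(t)}$. The number of times $t$ with $i(t)=i$ is
$$
M_i=(L_i-W_i)_+,\qquad W_i=\max_{j<i}(j+L_j)-i .
$$
Since $W_0$ is finite and independent of $L_0$, we have $v_K:=\mathbb EM_0^21_{\{L_0\le K\}}\to\infty$ as $K\to\infty$.

Fix a large $K$. Condition on all $L_i$, and on all signs except those with $1\le i\le n-K$ and $L_i\le K$. The remaining signs contribute $\sum\xi_iM_i$ to $\Sigma_n$. By the ergodic theorem and Lindeberg's theorem, this sum divided by $\sqrt n$ is conditionally asymptotically $N(0,v_K)$, almost surely. Hence, for every $R>0$,
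$$
\limsup_n\ \sup_xP(|\Sigma_n/\sqrt n-x|\le R)\le R/\sqrt{v_K}.
$$
Let $K\to\infty$. The claim follows because $\{z:|z^2-c|\le R\}$ is covered by two intervals of length $\sqrt{2R}$. $\square$

**Proof of Theorem 2.4.** For $R=4,8,\dots$ let
$$
\chi_R(z)=\min\{1,(2-|z|_\infty/R)_+\},\qquad g^R=h(\chi_{2R}-\chi_R).
$$
The kernel $g^R$ vanishes on $[-R,R]^{2d}$. Its supremum norm and Lipschitz constant are $O(R^{\kappa+1})$.

Write $g^R=\Pi_1g^R+\sum_{\epsilon<1}g^R_\epsilon$. At each scale $\epsilon\le1$, the coefficients are $O(R^{\kappa+1}\epsilon)$. They vanish unless $k$ or $l$ lies in $\mathcal A=\{k:|\epsilon k|_\infty>R-1\}$. Fix $\gamma\in(1/a,1)$ and put $u_R=P(|X_0|>R-2)$. By (5.2),
$$
N\le C\epsilon^{-\gamma},\qquad N^{\mathcal A}\le C\epsilon^{-\gamma}u_R^{1-\gamma}.
$$
Apply Lemma 5.1 to the parts $\mathcal A\times\mathbb Z^d$ and $\mathcal A^c\times\mathcal A$, and use (5.3) and (5.4). For a fixed $0<\eta<\min\{\beta,a-1\}$ this gives
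$$
\sup_n\mathbb E|T_n(g^R)|\le CR^{\kappa+1}\big(m_0u_R^{(1-\gamma)/2}+m_0^{-\eta}\big).
$$
Choose $m_0\asymp R^{(\kappa+2)/\eta}$. Since $u_R$ decays faster than every power of $R$, the right-hand side is $O(1/R)$. Summing over dyadic radii yields
$$
\sup_n\mathbb E|T_n(h)-T_n(h\chi_R)|=O(1/R).
$$

Each $h\chi_R$ is Lipschitz, so Lemma 2.2 approximates it by elementary kernels. Thus (5.8) holds for suitable elementary $h_k$. Hölder's inequality and (2.1) give $|\mathbb Eh(X_0,X_r)|\le C\tau_r^\gamma$, which is summable. The rest of the proof of Theorem 2.2 now applies. $\square$

**Proof of Theorem 3.1.** Every subsequence has a further subsequence along which, almost surely, the bounds in (A1\*)–(A3\*) hold eventually and the stated convergences hold. For $\widehat h_n$, use rational points and the Lipschitz bound. Fix such a realization.

Under the first alternative of (A3\*), the variables $|X_0^*|$ are uniformly integrable. Under the second, the kernels are uniformly bounded. Let $h_k$ be the explicit approximations from the proof of Theorem 2.2, and let $T_n^*$ be the bootstrap version of $T_n$. Lemma 2.2, applied to $\widehat h_n-h$ and to $h-h_k$, gives
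$$
\lim_k\ \limsup_n\ \mathbb E^*|T_n^*(\widehat h_n)-T_n^*(h_k)|=0 .
$$

For bounded Lipschitz $f$, (A1\*) and dominated convergence give $n^{-1}\operatorname{var}^*(\sum_tf(X_t^*))\to\Gamma(f,f)$. The central limit theorem quoted above therefore yields $T_n^*(h_k)\xrightarrow{d}h_k(G,G)$. By [1, Theorem 4.2], $nV_n^*\xrightarrow{d}W$.

The difference $nV_n^*-nU_n^*$ is a sample mean of a function of $X_t^*$. These functions are uniformly Lipschitz, and their values at $X_0^*$ are uniformly integrable. Truncation and the covariance bound from (2.1) show that the sample mean minus its expectation tends to zero. That expectation converges to $\mathbb Eh(X_0,X_0)$, by weak convergence, uniform integrability and the locally uniform convergence of $\widehat h_n$. Hence $nU_n^*\xrightarrow{d}Z$.

If $\operatorname{var}(Z)>0$, then some $\lambda_k$ is nonzero, so $Z$ has a continuous distribution function. Pólya's theorem gives the uniform convergence. $\square$

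### 5.2. Proofs of auxiliary results

**Proof of Lemma 2.1.** The argument adapts the atomic decomposition of martingales; see Herz [11]. We first pass to continuous time, so that stopped martingales do not overshoot.

Both sides of the inequality depend only on the law of the martingale $\mathbf M_s=(\mathbb E(\xi_t\mid\mathcal G_s))_{t\le n}$, $s=1,\dots,n$. It takes values in a Polish space. So we can generate a copy recursively as
$$
\mathbf M_s=\Psi_s(\mathbf M_1,\dots,\mathbf M_{s-1},W_s-W_{s-1}),
$$
with measurable maps $\Psi_s$ and a Brownian motion $W$. Let $(\mathcal W_u)$ be the augmented filtration of $W$. Then $\mathbf M_s=\mathbb E(\mathbf M_n\mid\mathcal W_s)$ for integer $s$.

This formula extends $\mathbf M$ to a martingale on $[1,n]$ with continuous paths. Indeed, continuity holds for finite-dimensional projections by martingale representation, and then in general by Doob's inequality. Denote the components by $M_u^t$, so that $\xi_t=M_t^t$.

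For integers $k\le1$ define
$$
\nu_k^t=\inf\{u\in[1,t]:\|M_u^t\|\ge2^k\},\qquad\zeta_t^k=M^t_{\nu_k^t\wedge t}\,1_{\{\|M_1^t\|<2^k\}},
$$
with $\inf\emptyset=\infty$. By continuity, $\|\zeta_t^k\|\le2^k$, and clearly $\zeta_t^1=\xi_t$. Hence $\xi_t=\sum_{k\le0}\eta_t^k$, where $\eta_t^k=\zeta_t^{k+1}-\zeta_t^k$ is $\mathcal W_t$-measurable and $\|\eta_t^k\|\le3\cdot2^k$.

For $1\le s\le t$, optional stopping shows that $\mathbb E(\eta_t^k\mid\mathcal W_s)=0$ on $\{\nu_k^t>s\}$. By Doob's inequality,
$$
|\mathbb E\langle\eta_s^k,\eta_t^k\rangle|\le9\cdot4^kP(\nu_k^t\le s)\le9\cdot2^{k(2-p)}\mathbb E\|M_s^t\|^p .
$$
Therefore
$$
\mathbb E\Big\|\sum_t\eta_t^k\Big\|^2\le18\cdot2^{k(2-p)}\sum_{s\le t}\mathbb E\|M_s^t\|^p .
$$
Since $p<2$, Minkowski's inequality over $k\le0$ completes the proof. $\square$

Two further lemmas prepare the proof of Lemma 5.1. Fix $\epsilon$ and $m$, let $I=\{1-m,\dots,0\}$, and put
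$$
A=\sum_{s,t\in I,\ s\le t}\|\mathbb E_sY_t\|^p,\qquad\sigma=\frac1m\max_{k\in I}(\mathbb E_kA)^{1/2},\qquad\rho_m=\sum_{r=0}^m\Big(\frac{r+1}m\Big)^\beta\theta_r .
$$
Then $\sigma\le1$, and $\rho_m\le e_m$ by (5.2). The next lemma shows that the single variable $\sigma$ controls every linear functional of the sum over $I$.

**Lemma 5.2.** (i) *We have $m\,\mathbb E\sigma^q\le C\rho_m$.*

(ii) *For every nonrandom $b\in[-1,1]^{\mathbb Z^d}$, the variable $z=m^{-1}\sum_{t\in I}\langle b,Y_t\rangle$ satisfies*
$$
\mathbb E|z|1_{\{|z|>\sigma^{9/10}\}}\le C\,\mathbb E\sigma^q .
$$

**Proof.** (i) Let $0<x<1$. The terms of $A$ with $t-s+1\le x^2m/2$ contribute at most $x^2m^2/2$. Doob's inequality, applied to the conditional expectations of the remaining sum, gives
$$
P(\sigma>x)\le\frac2{x^2m}\sum_{r:\ x^2m/2<r+1\le m}\theta_r .
$$
Consequently,
$$
m\,\mathbb E\sigma^q\le2q\sum_{r<m}\theta_r\int_0^{\sqrt{2(r+1)/m}}x^{q-3}\,dx\le C\rho_m .
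$$

(ii) We use the good-$\lambda$ method; see Burkholder [4]. For $k\in I$ let $z_k=m^{-1}\sum_{t\in I,\,t\le k}\langle b,Y_t\rangle$, and put $z^*=\max_k|z_k|\le1$. Since $\|Y_k\|^2\le\|Y_k\|^p\le\mathbb E_kA$, each increment of $(z_k)$ has modulus at most $\sigma$.

Apply Lemma 2.1 to the variables $1_F\langle b,Y_t\rangle$, $k<t\le0$, for arbitrary $F\in\mathcal F_k$. This gives $\mathbb E_k(z_0-z_k)^2\le C_pm^{-2}\mathbb E_kA$. For stopping times $\nu\le\nu'$ with values in $I$, write $z_{\nu'}-z_\nu=(z_0-z_\nu)-(z_0-z_{\nu'})$ to obtain
$$
\mathbb E_\nu(z_{\nu'}-z_\nu)^2\le4C_pm^{-2}\mathbb E_\nu A . \tag{5.9}
$$

Let $\lambda,\gamma>0$ and $K=\sqrt{8C_p}$. Let $\nu_0$ be the first $k\in I$ with $|z_k|>\lambda$. Let $\nu_{i+1}$ be the first $k\in I$ after $\nu_i$ with $|z_k-z_{\nu_i}|>K\gamma\lambda$. These times are infinite if no such $k$ exists. Put
$$
\Omega_i=\{\nu_i<\infty,\ \mathbb E_kA\le(m\gamma\lambda)^2\text{ for all }k\in I\text{ with }k\le\nu_i\}\in\mathcal F_{\nu_i}.
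$$
Chebyshev's inequality and (5.9) give $P(\Omega_{i+1})\le P(\Omega_i)/2$. Hence $P(\Omega_i)\le2^{-i}P(z^*>\lambda)$.

On $\{\sigma\le\gamma\lambda,\ \nu_i=\infty\}$ we have $z^*\le\lambda+i(K+1)\gamma\lambda$. Taking $i=\lfloor c/\gamma\rfloor$ with $c=1/(K+1)$, we conclude that
$$
P(z^*>2\lambda,\ \sigma\le\gamma\lambda)\le2^{1-c/\gamma}P(z^*>\lambda). \tag{5.10}
$$
Integrating against $q\lambda^{q-1}d\lambda$, with a small fixed $\gamma$, gives $\mathbb E(z^*)^q\le C\mathbb E\sigma^q$.

On $\{2\lambda<|z|\le4\lambda,\ |z|>\sigma^{9/10}\}$ we have $\sigma\le\gamma\lambda$ with $\gamma=4^{10/9}\lambda^{1/9}$. By (5.10) and Markov's inequality, with some $c'>0$,
$$
\mathbb E|z|1_{\{|z|>\sigma^{9/10}\}}\le\sum_{\lambda\in\{1,1/2,1/4,\dots\}}8\lambda^{1-q}\,2^{-c'\lambda^{-1/9}}\,\mathbb E(z^*)^q\le C\,\mathbb E\sigma^q.\qquad\square
$$

**Lemma 5.3.** *Let $H$ be as in Lemma 5.1, let $2m\le n$, and let $J\subset\{m+1,\dots,3m\}$ be an interval. Then*
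$$
\sum_{i\in I}\sum_{t\in J}H(Y_i,Y_t)=B'+B'',
$$
*where $B'$ is $\mathcal F_{3m}$-measurable and*
$$
\mathbb E_0B'=0,\qquad\mathbb E(B')^2\le Cm^2N^{\mathcal A}N^{\mathcal B},\qquad\mathbb E|B''|\le Cm\,e_m .
$$

**Proof.** Put $f(l)=m^{-1}\sum_{i\in I}\sum_kH_{kl}Y_i(k)$. The double sum equals $m\sum_{t\in J}\langle f,Y_t\rangle$. The vector $f$ is $\mathcal F_0$-measurable, is bounded by one, and vanishes outside $\mathcal B$. By Lemma 2.1,
$$
\mathbb Ef(l)^2\le CN^{\mathcal A}/m . \tag{5.11}
$$

Let $\alpha$ be the smallest element of $\{0\}\cup\{1,\frac12,\frac14,\dots\}$ with $\alpha\ge\sigma^{9/10}$. It is $\mathcal F_0$-measurable. Split $f=\widehat f+\check f$, where $\widehat f(l)=f(l)1_{\{|f(l)|\le\alpha\}}$. Since $\frac9{10}\cdot\frac94=q$, Lemma 5.2 gives
$$
m\,\mathbb E\alpha^{9/4}\le C\rho_m,\qquad m\sup_l\mathbb E|\check f(l)|\le C\rho_m . \tag{5.12}
$$

*Step 1: the large coordinates.* Take $\widetilde X_t$ from the coupling (2.1) for the pair $(t,t)$. If $D_{t,t}\le\epsilon$ and $\phi_l(X_t)\ne0$, then $|\widetilde X_t/\epsilon-l|_\infty<2$. Hence
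$$
\langle|\check f|,\Phi(X_t)\rangle\le1_{\{D_{t,t}>\epsilon\}}+\sum_{l:\ |\widetilde X_t/\epsilon-l|_\infty<2}|\check f(l)| .
$$
The sum has at most $4^d$ terms, and its index set is independent of $\check f$. Also $P(D_{t,t}>\epsilon)\le\delta_{t,t}$. By (5.12),
$$
\mathbb E\Big|\sum_{t\in J}\langle\check f,Y_t\rangle\Big|\le C\rho_m+\sum_{t\in J}\delta_{t,t}\le Ce_m . \tag{5.13}
$$

*Step 2: the predictable part.* Let $L=\lfloor m\sqrt\alpha\rfloor$. If $L\ge1$, cut $J$ into consecutive intervals $J_1,J_2,\dots$ of length $L$, the last possibly shorter. For $t\in J_j$ put $t'=\min J_j-L-1$. If $L=0$, put $t'=t$. In both cases $0\le t'\le t-L$, and $t'$ is constant on each of the $\mathcal F_0$-events $\{\alpha=a\}$. Write
$$
\sum_{t\in J}\langle\widehat f,Y_t\rangle=\Xi+M,\qquad\Xi=\sum_{t\in J}\langle\widehat f,\mathbb E_{t'}Y_t\rangle .
$$
Then $\mathbb E_0M=0$, and $M=0$ on $\{L=0\}$.

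For $a>0$ and $u\ge0$ we have $au\le a^{9/4}+a^{7/8}u^p$, as one sees by distinguishing whether $u\le a^{5/4}$. Apply this on $\{\alpha=a\}$ with $u=\|\mathbb E_{t'}Y_t\|$. Since $\widehat f=0$ on $\{\alpha=0\}$ and $(\theta_r)$ is nonincreasing,
$$
\mathbb E|\Xi|\le2m\,\mathbb E\alpha^{9/4}+2m\sum_aa^{7/8}\theta_{L_a}.
$$
Monotonicity and $L_a+1\ge m\sqrt a$ also give
$$
m\theta_{L_a}\le Cm(L_a+1)^{-1-\beta}\sum_{r\le L_a}(r+1)^\beta\theta_r\le Ca^{-(1+\beta)/2}\rho_m .
$$
As $(1+\beta)/2<7/8$, it follows that
$$
\mathbb E|\Xi|\le C\rho_m . \tag{5.14}
$$

*Step 3: the conditional variance of $M$.* Work on $\{L\ge1\}$ and put $W_j=\sum_{t\in J_j}\langle\widehat f,Y_t\rangle$. The contributions to $M$ of the even-numbered intervals are martingale differences, and so are those of the odd-numbered ones. Thus $\mathbb E_0M^2\le2\sum_j\mathbb E_0W_j^2$.

Let $(Y_t')$ be an independent copy of the process $(Y_t)$, and let $\mathbb E'$ integrate over this copy only. Define
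$$
Q=\sum_j\mathbb E'\Big(\sum_{t\in J_j}\langle\widehat f,Y'_t\rangle\Big)^2,\qquad v_{s,t}=\big\|\mathbb E_0(Y_s\otimes Y_t)-\mathbb E(Y_s\otimes Y_t)\big\|,
$$
where the last norm is that of $\ell^1(\mathbb Z^{2d})$. By (2.1) and (5.1), $v_{s,t}\le2\mathbb E_0\min\{1,D_{s,t}/\epsilon\}$. Hence $\mathbb Ev_{s,t}^p\le2^p\delta_{s,t}$. Put
$$
\bar v_L=\frac1{2mL}\sum_{s=m+1}^{3m}\sum_{k=0}^{L-1}v_{s,s+k},\qquad R=2m\alpha^{5/4}\bar v_L^{1/2},
$$
and set $Q=R=0$ on $\{L=0\}$. Expanding the squares and using $|\widehat f|\le\alpha$ and $L\le m\sqrt\alpha$, we obtain
$$
\mathbb E_0M^2\le2\big(Q+4\alpha^2mL\bar v_L\big)\le2(Q+R^2). \tag{5.15}
$$

For $a>0$ and $v\ge0$ we have $a^{5/4}v^{1/2}\le a^{9/4}+a^{1/20}v^p$; here distinguish whether $v^{1/2}\le a$. By (5.12), Jensen's inequality and the definition of $\pi_m$,
$$
\mathbb ER\le C\rho_m+C\sum_{a:\,L_a\ge1}\frac{a^{1/20}}{L_a}\sum_{s=m+1}^{3m}\sum_{k<L_a}\delta_{s,s+k}\le Ce_m . \tag{5.16}
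$$

*Step 4: the main term.* Consider the separable Hilbert space $\mathcal H=L_2(\mathcal F_0;\mathbb R^{2m})$. Let $j(t)$ be the random index of the interval containing $t$, and let $\mathbf u_1,\dots,\mathbf u_{2m}$ be the unit vectors of $\mathbb R^{2m}$. Define
$$
\psi_{t,l}=1_{\{L\ge1\}}\widehat f(l)\,\mathbf u_{j(t)}\in\mathcal H,\qquad\xi_t=\sum_lY'_t(l)\,\psi_{t,l}.
$$
The $\psi_{t,l}$ are fixed elements of $\mathcal H$. They vanish for $l\notin\mathcal B$, and by (5.11) their norms are at most $w=(CN^{\mathcal A}/m)^{1/2}$.

The $\mathcal H$-valued sequence $(\xi_t)_{t\in J}$ is adapted to the filtration of the independent copy. It satisfies
$$
\|\xi_t\|_{\mathcal H}\le w,\qquad\|\mathbb E'_s\xi_t\|_{\mathcal H}\le w\,\|1_{\mathcal B}\mathbb E'_sY'_t\| .
$$
Lemma 2.1, applied to $\xi_t/w$ (the case $w=0$ is trivial), gives
$$
\mathbb EQ=\mathbb E'\Big\|\sum_{t\in J}\xi_t\Big\|_{\mathcal H}^2\le Cw^2mN^{\mathcal B}\le CN^{\mathcal A}N^{\mathcal B}. \tag{5.17}
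$$

Finally, put $B'=mM1_{\{R^2\le Q\}}$. The indicator is $\mathcal F_0$-measurable, so $\mathbb E_0B'=0$. By (5.15),
$$
\mathbb E(B')^2\le4m^2\,\mathbb EQ,\qquad\mathbb E|M|1_{\{R^2>Q\}}\le2\,\mathbb ER .
$$
The assertion follows from (5.13), (5.14), (5.16) and (5.17). $\square$

**Proof of Lemma 5.1.** Put $b_m(t)=\lceil t/m\rceil$. Pairs $(i,t)$ with $|b_{m_0}(t)-b_{m_0}(i)|\le1$ number at most $4m_0n$. For each of them,
$$
\mathbb E|H(Y_i,Y_t)|\le\big(\mathbb E\|1_{\mathcal A}Y_0\|^2\,\mathbb E\|1_{\mathcal B}Y_0\|^2\big)^{1/2}\le\big(N^{\mathcal A}N^{\mathcal B}\big)^{1/2}.
$$

Among the other pairs it suffices to consider $i<t$, because the case $i>t$ follows by transposing $H$. Each such pair has a unique level $m\ge m_0$ with
$$
b_m(t)-b_m(i)\ge2,\qquad b_{2m}(t)-b_{2m}(i)\le1 .
$$
The pairs of level $m$ with $b_m(i)=b$ form a rectangle. Indeed, $b_m(t)\in\{b+2,b+3\}$ if $b$ is odd, and $b_m(t)=b+2$ if $b$ is even, subject to $t\le n$. There are at most $n/m$ nonempty rectangles at level $m$, and none unless $2m<n$.

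After a time shift by $bm$, each rectangle has the form $I\times J$ of Lemma 5.3. Write its sum as $B_b'+B_b''$. The variable $B_b'$ is $\mathcal F_{(b+3)m}$-measurable and $\mathbb E_{bm}B_b'=0$. So the $B_b'$ are orthogonal within each residue class of $b$ modulo $3$. The contribution of level $m$ therefore has $L_1$-norm at most
$$
C\sqrt{nm}\,\big(N^{\mathcal A}N^{\mathcal B}\big)^{1/2}+Cn\,e_m .
$$
Summing over dyadic $m$ with $m_0\le m\le n$ proves the lemma. $\square$

**Proof of Lemma 2.2.** We use the decomposition (5.5) and first discard the extreme scales. For $R\ge1$ and $D\ge0$,
$$
\sum_{\epsilon<1/R}\epsilon\min\{1,D/\epsilon\}^p\le C\min\{D,1/R\},\qquad
\sum_{\epsilon>R}\epsilon\min\{1,D/\epsilon\}^p\le CD\min\{1,D/R\}^{p-1}.
$$
If $|X_0|$ is uniformly integrable over $\mathcal C$, then so are the $D_{s,t}$, uniformly in $s$ and $t$. If instead the kernels are uniformly bounded, use the second bound in (5.6) for $\epsilon>R$, together with $\sum_{\epsilon>R}\min\{1,D/\epsilon\}^p\le2D/R$.

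In either case, the coefficients at scales outside $[1/R,R]$ are bounded by weights $\omega$ with
$$
\Delta_s(\omega)\le C\min\{\bar\tau_s,\eta(R)\},
$$
where $\eta(R)\to0$ as $R\to\infty$. By Lemma 5.1 with $m_0=1$ and (5.3), these scales contribute at most $C\sum_s\min\{\bar\tau_s,\eta(R)\}$. This tends to zero as $R\to\infty$, uniformly in $i$, $n$ and $\mathcal C$.

It remains to treat one fixed scale $\epsilon$. The coefficient matrices of the $g_i$ at this scale are uniformly bounded and tend to zero entrywise. For a finite set $\mathcal K\subset\mathbb Z^d$, split each matrix into its parts on $\mathcal K\times\mathcal K$, $\mathcal K^c\times\mathbb Z^d$ and $\mathcal K\times\mathcal K^c$.

The supremum norm of the first part tends to zero as $i\to\infty$. By Lemma 5.1 and (5.3), so does its contribution, uniformly in $n$ and $\mathcal C$. The other two parts contribute at most
$$
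Cm_0\big(N^{\mathcal K^c}\big)^{1/2}+C\sum_{s\ge0}\min\Big\{1,\frac{s+1}{m_0}\Big\}^\beta\bar\tau_s ,
$$
where $C$ may now depend on $\epsilon$ and $(\bar\tau_r)$. The second term is small for large $m_0$, by dominated convergence.

With $m_0$ fixed, (5.2) gives
$$
N^{\mathcal K^c}\le\sum_{r\ge0}\min\Big\{\bar\tau_r/\epsilon,\ \sum_{k\notin\mathcal K}\mathbb E\phi_k(X_0)\Big\}.
$$
The marginal laws in $\mathcal C$ are tight, so this tends to zero uniformly as $\mathcal K\uparrow\mathbb Z^d$. Choosing $R$, $m_0$, $\mathcal K$ and $i$ large, in this order, completes the proof. $\square$
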